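\documentclass[11pt,reqno,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bft}{\mathbf{t}}
\newcommand{\bfu}{\mathbf{u}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}

\title{Symmetric tensors with partially prescribed spectrum}
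\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A complex symmetric tensor of order $d\ge3$ and dimension $n+1$ has
$(n+1)(d-1)^n$ eigenvalues. We prove that they determine the tensor up to
finitely many choices even after fewer than $c(d-1)^n$ of them are discarded,
where $c>0$ is an absolute constant. Equivalently, every nonzero symmetric
tensor has at least $c(d-1)^n$ nonzero eigenvalues. The result holds for all
$n\ge1$ and $d\ge3$, and it is optimal up to the value of $c$. We find the
exact threshold for binary and ternary forms, and its leading term for fixed
$n$ and large $d$.
\end{abstract}

\maketitle

\section{Introduction}

Lim \cite{Lim} and Qi \cite{Qi} extended eigenvalues and characteristic
polynomials from matrices to tensors. In this work we ask how much of the
spectrum of a symmetric tensor is needed to recover the tensor up to a finite
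ambiguity. Let $S=\C[x_0,\dots,x_n]$. We identify symmetric tensors of order
$d$ and dimension $n+1$ with forms in $S_d$, and we call a form
\emph{nonsingular} if its discriminant is nonzero. The unit tensor is
$\bfu=x_0^d+\dots+x_n^d$.

\begin{definition}
Let $\bft,g\in S_d$, with $\bft$ nonsingular. A number $\lambda\in\C$ is a
\emph{$\bft$-eigenvalue} of $g$ if $\nabla g(x)=\lambda\nabla\bft(x)$ for some
$x\ne0$. These numbers are the roots of the \emph{characteristic polynomial}
\[
\varphi^{\bft}_g(\lambda)=\disc(\lambda\bft-g)/\disc(\bft),
\]
which is monic of degree $D=(n+1)(d-1)^n$, and we always count them with
multiplicity. When $\bft=\bfu$ they are simply called \emph{eigenvalues}.
\end{definition}

Galuppi, Gesmundo, Turatti and Venturello proved that only finitely many
symmetric tensors have a given characteristic polynomial if $n=1$ and $d\ge3$,
or if $(n,d)=(2,3)$ \cite[Theorem 1.4]{GGTV}. They conjectured the same for
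all $n\ge1$ and $d\ge3$ \cite[Conjecture 1.3]{GGTV}, and reduced this to the
statement that every nonzero symmetric tensor has a nonzero eigenvalue. For
$d=2$ that statement is false, since complex symmetric matrices can be
nilpotent.

We study the stronger property that a part of the spectrum already suffices.
Let $\nu_\bft(n,d)$ be the least number of nonzero $\bft$-eigenvalues of a
nonzero $g\in S_d$, and let $\nu(n,d)=\nu_\bfu(n,d)$. By
Proposition~\ref{prop:partial}, every list of $D-k$ prescribed eigenvalues is
shared by only finitely many tensors if and only if $k<\nu(n,d)$. The
conjecture of \cite{GGTV} is thus the inequality $\nu(n,d)\ge1$. Our main
result gives the order of magnitude of $\nu(n,d)$, uniformly in both
parameters.

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ such that, for all $n\ge1$ and $d\ge3$,
\[
c\,(d-1)^n\le\nu(n,d)<(d-1)^n .
\]
In particular, if $0\le k<c(d-1)^n$, then any multiset of $D-k$ complex
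numbers is contained in the spectrum of only finitely many symmetric tensors
of order $d$ and dimension $n+1$.
\end{theorem}

The constant $c$ is effective but small, so we also give explicit bounds.

\begin{theorem}\label{thm:explicit}
Let $n\ge1$, $d\ge3$ and $r=\min\{d,\lfloor(n+1)/2\rfloor\}$. Then
\[
\max\{\tfrac16,\;d-1-n\}\,(d-1)^{n-1}\le\nu(n,d)\le
d^{\,r-1}(d-2)^r(d-1)^{n+1-2r}.
\]
The upper bound is an equality for $n\le2$. For fixed $n$ and $d\to\infty$ we
have $\nu(n,d)\sim(d-1)^n$.
\end{theorem}

The explicit lower bounds do not depend on the choice of the unit tensor.

\begin{theorem}\label{thm:anyt}
Let $n\ge1$, $d\ge3$ and let $\bft\in S_d$ be nonsingular.
\begin{enumerate}
\item[(i)] $\nu_\bft(n,d)\ge\max\{1,(d-1-n)(d-1)^{n-1}\}$.
\item[(ii)] If $n\le2$, then $\nu_\bft(n,d)\ge(d-2)(d-1)^{n-1}$.
\item[(iii)] $\nu_\bft(n,d)\ge\frac16(d-1)^{n-1}$.
\end{enumerate}
\end{theorem}

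For $\bft\neq\bfu$, part (iii) relies on the proof of the
Eisenbud--Green--Harris conjecture in the recent preprint \cite{OAI}. Nothing
else in these three theorems depends on that preprint.

The largest multiplicity of an eigenvalue of a tensor which is not a multiple
of $\bfu$ is $D-\nu(n,d)$. Our results therefore bound algebraic
multiplicities from above. Lower bounds were conjectured by Hu and Ye
\cite{HY} and proved by Do\u{g}an, Tsigaridas and Zafeirakopoulos \cite{DTZ},
who computed the order of contact of the resultant hypersurface with a general
line through a given point. Here we have to control the most special lines.
For example, the largest order of contact of the discriminant hypersurface
with a line not contained in it is $d$ for binary forms and $(d-1)(2d-1)$ for
ternary forms.

The proofs use the pencil of hypersurfaces $\bft+sg=0$. Few nonzero
eigenvalues produce few vanishing cycles, so most of the cohomology is fixed
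by monodromy. This forces multiplication by $g$ in the Jacobian ring to have
small rank. The idea of bounding a fixed part through such a rank comes from
the work on Xiao's conjecture for fibred surfaces \cite{BGN,FNP}. Estimating
this rank by a single leading monomial loses a factor of order $d$. To remove
the loss we use the rational structure on the cohomology of the Fermat
hypersurface, a second order computation, and an inequality comparing a pencil
with its hyperplane section.

\subsection*{Outlook and future work}
We do not determine the exact value of $\nu(n,d)$ for $n\ge3$. The natural
guess that the minimum is attained in rank one is correct for $n\le2$ and
false for every $n\ge3$, see Remark~\ref{rem:rankone}. We do not know whether
the upper bound in Theorem~\ref{thm:explicit} is always an equality. We also
do not know whether the lower bound in Theorem~\ref{thm:main} holds for every
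nonsingular $\bft$; Theorem~\ref{thm:anyt} gives this when either $n$ or $d$
is bounded.

\section{Preliminaries}

In this section we relate partial spectra to the degree of the discriminant
along a line, and we record a first rank estimate. From now on $d\ge3$ and
\[
e=d-1 .
\]
For $f,g\in S_d$ with $f$ nonsingular, put
\[
F_s=f+sg,\qquad N(f,g)=\deg_s\disc(F_s).
\]
By homogeneity, $N(f,g)$ is the number of nonzero $f$-eigenvalues of $g$. More
generally, the multiplicity of $\lambda$ as an $f$-eigenvalue of $g$ is
$D-N(f,g-\lambda f)$.

\subsection{The discriminant and partial spectra}
We normalize the discriminant as the resultant
$\disc(F)=\res(\partial_0F/d,\dots,\partial_nF/d)$. It is irreducible, and it
satisfies
\begin{equation}\label{eq:disc}
\disc(F\circ M)=\det(M)^{de^n}\disc(F),\qquad \disc(F+z^d)=\disc(F)^e ,
\end{equation}
where $M\in\GL_{n+1}$ and $z$ is a new variable; see \cite[Chapter 13]{GKZ}.

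\begin{lemma}\label{lem:weights}
Let $w_0,\dots,w_n$ be nonnegative real numbers. If $w\cdot\beta\ge1$ for
every monomial $x^\beta$ of $g$, then $N(f,g)\le de^n(w_0+\dots+w_n)$.
\end{lemma}

\begin{proof}
Let $\prod c_\beta^{k_\beta}$ be a monomial of $\disc(\sum c_\beta x^\beta)$.
Applying \eqref{eq:disc} to diagonal matrices gives
$\sum k_\beta\beta=de^n(1,\dots,1)$. Along $f+sg$ this monomial has degree at
most $\sum k_\beta\,w\cdot\beta=de^n\sum w_i$ in $s$.
\end{proof}

The case $k=0$ of the next statement is the reduction used in \cite{GGTV}.

\begin{proposition}\label{prop:partial}
Let $\bft$ be nonsingular and let $0\le k\le D$ be an integer. Then
$k<\nu_\bft(n,d)$ if and only if, for every monic $\psi\in\C[\lambda]$ of
degree $D-k$, only finitely many $g\in S_d$ satisfy $\psi\mid\varphi^\bft_g$.
\end{proposition}

\begin{proof}
If $g\neq0$ has at most $k$ nonzero $\bft$-eigenvalues, then $\lambda^{D-k}$
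divides the characteristic polynomial of every multiple of $g$.

Conversely, write $\varphi^\bft_g=\sum_i c_i(g)\lambda^{D-i}$, with $c_i$
homogeneous of degree $i$. For $k<i\le D$, the coefficient of $\lambda^{D-i}$
in the remainder of $\varphi^\bft_g$ modulo $\psi$ is $c_i(g)$ plus a fixed
linear combination of $c_0(g),\dots,c_k(g)$. If these coefficients have
infinitely many common zeros, then their zero set has a point at infinity.
Such a point is a nonzero $g$ with $c_{k+1}(g)=\dots=c_D(g)=0$, so
$\nu_\bft(n,d)\le k$.
\end{proof}

\subsection{Jacobian rings}
If $f$ is nonsingular, its partial derivatives form a regular sequence. Hence
the Jacobian ring $R_f=S/(\partial_0f,\dots,\partial_nf)$ has dimension
$e^{n+1}$. We will use twice that a regular sequence of forms of degree
$e\ge2$ has no nonzero linear syzygy.

We write $R=R_\bfu=S/(x_0^e,\dots,x_n^e)$. To bound the dimension of a
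subspace of $R$ from below, it suffices to count the leading monomials of its
elements with respect to any total order on the monomial basis.

\begin{lemma}\label{lem:rank}
If $h\in R$ is nonzero and homogeneous of degree $d$, then
$\dim hR\ge de^{n-1}/6$.
\end{lemma}

\begin{proof}
Let $x^\beta$ be the lexicographically leading monomial of $h$. Every nonzero
monomial multiple of $x^\beta$ is a leading monomial of $hR$, so
$\dim hR\ge\prod(e-\beta_i)$. If $d=3$, the product is $2^{n-2}$. If $d\ge4$,
its logarithm is concave on the polytope $0\le\beta_i\le d-2$,
$\sum\beta_i=d$, whose vertices are the permutations of $(d-2,2,0,\dots,0)$.
So the product is at least $(d-3)e^{n-1}$.
\end{proof}

\begin{remark}\label{rem:egh}
By \cite{OAI}, a homogeneous ideal of $S$ containing a regular sequence of
$n+1$ forms of degree $e$ has the Hilbert function of a monomial ideal
containing $x_0^e,\dots,x_n^e$. Apply this to
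$(\partial_0f,\dots,\partial_nf,h)$, where $f$ is nonsingular and $h\in S_d$
is nonzero in $R_f$. The resulting monomial ideal contains a monomial of
degree $d$ which is nonzero in $R$. Hence Lemma~\ref{lem:rank} also holds in
$R_f$.
\end{remark}

\section{Tensors with few nonzero eigenvalues}

In this section we construct the tensors which give our upper bounds.

\begin{proposition}\label{prop:example}
Let $1\le r\le\min\{d,(n+1)/2\}$, let $a_1,\dots,a_r$ be positive integers
with sum $d$, and let $\zeta^d=-1$. Then
$g=\prod_{i=1}^r(x_{2i-2}-\zeta x_{2i-1})^{a_i}$ satisfies
\[
N(\bfu,g)=d^{\,r-1}(d-2)^r e^{\,n+1-2r}.
\]
\end{proposition}

\begin{proof}
By \eqref{eq:disc} we may assume $n+1=2r$. In the coordinates
$y_i=x_{2i-2}-\zeta x_{2i-1}$ and $z_i=x_{2i-1}$ we have $g=\prod y_i^{a_i}$
and $\bfu=\sum p(y_i,z_i)$, where $p(y,z)=(y+\zeta z)^d+z^d$. The binary form
$\partial_zp$ has $e$ distinct roots. One is $y=0$, and we write the other
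$d-2$ as $z=\kappa y$. For these, $p(1,\kappa)\ne0$ by Euler's formula, since
$p$ is nonsingular.

At a singular point of $F_s=\bfu+sg$ we have, for every $i$,
\[
\partial_zp(y_i,z_i)=0,\qquad y_i\partial_{y_i}F_s=d\,p(y_i,z_i)+sa_ig=0 .
\]
If $g$ vanished there, then all $y_i$ would vanish, and so would $\nabla g$
and $\nabla\bfu$. This is impossible. Therefore all $y_i$ are nonzero,
$z_i=\kappa_iy_i$ for roots $\kappa_i$ as above, and $p(1,\kappa_i)y_i^d/a_i$
is independent of $i$. These conditions define $(d-2)^rd^{\,r-1}$ points of
$\PP^n$, and each is singular on exactly one $F_s$.

Near such a point, parametrize $\PP^n$ by varying the $\kappa_i$ and replacing
$y_i$ by $y_i\exp(w_i)$, with $\sum a_iw_i=0$. Then $g$ is constant. The
Hessian of $F_s$ is the direct sum of a nondegenerate diagonal form in the
$\kappa_i$ and a nonzero multiple of $\sum a_iw_i^2$. The last form is
positive definite on the real points of $\sum a_iw_i=0$, so it is
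nondegenerate there. Thus every singular point is a node.

Near a form whose only singularities are nodes $q_1,\dots,q_m$, the
discriminant hypersurface consists of $m$ smooth branches with tangent
hyperplanes $\{G:G(q_j)=0\}$. Since $g(q_j)\ne0$ and $\disc$ is reduced, each
node contributes exactly $1$ to $N(\bfu,g)$.
\end{proof}

\section{Hyperplane sections}

In this section we prove an elementary inequality which is effective when $d$
is large compared with $n$, or when $g$ is very singular. It uses a general
fiber of the gradient map, as in the study of polar degrees in \cite{DP}.

\begin{proposition}\label{prop:hyperplane}
Let $f$ be nonsingular, let $g\ne0$, and let $\Lambda\subseteq\PP^n$ be a
general hyperplane. Then
\[
N(f,g)+N(f|_\Lambda,g|_\Lambda)\ge e^n .
\]
In particular, $N(f,g)\ge(e-n)e^{n-1}$.
\end{proposition}

\begin{proof}
Choose coordinates with $\Lambda=\{x_0=0\}$. The fiber over $\Lambda$ of the
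finite morphism $\nabla f:\PP^n\to(\PP^n)^\vee$ is defined by
$\partial_1f=\dots=\partial_nf=0$. Since $\Lambda$ is general, this fiber
consists of $e^n$ reduced points at which $g\ne0$. None of them lies on
$\Lambda$, because $f|_\Lambda$ is nonsingular.

For small $s$ these points deform to the critical points $p_j(s)$ of
$F_s(1,x_1,\dots,x_n)$. The critical values $v_j(s)=F_s(p_j(s))$ are nonzero
algebraic functions of $s$, and
\[
v_j'(s)=g(p_j(s)),\qquad \partial_0F_s(p_j(s))=d\,v_j(s).
\]
Let $\rho(s)=\disc(F_s|_\Lambda)$. The Poisson formula
\cite[Chapter 3, Theorem 3.4]{CLO} states that, up to a nonzero constant,
\[
\res(\partial_1F_s,\dots,\partial_nF_s,G)=\rho(s)^{\deg G}\prod_jG(p_j(s))
\]
for every form $G$. Taking $G=g$ and $G=\partial_0F_s$ and dividing, we obtain
\[
\prod_{j=1}^{e^n}\frac{v_j'(s)}{v_j(s)}=\frac{\Psi(s)}{\rho(s)\disc(F_s)}
\]
for a polynomial $\Psi$ with $\Psi(0)\ne0$. By Puiseux expansion, every branch
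of a nonzero algebraic function has logarithmic derivative $O(1/|s|)$ at
infinity. Hence the right-hand side has degree at most $-e^n$, which proves
the first claim. The second follows because the discriminant of forms in $n$
variables has degree $ne^{n-1}$.
\end{proof}

\begin{remark}\label{rem:rankone}
If $g$ is the $d$-th power of a nonzero linear form, Lemma~\ref{lem:weights}
gives $N(f|_\Lambda,g|_\Lambda)\le e^{n-1}$, so $N(f,g)\ge(d-2)e^{n-1}$. The
case $r=1$ of Proposition~\ref{prop:example} attains this value. For $n\ge3$
the case $r=2$ gives a smaller one, since $d(d-2)<e^2$.
\end{remark}

\section{Monodromy of pencils}

In this section we prove Theorems~\ref{thm:explicit} and~\ref{thm:anyt}.
Proposition~\ref{prop:hyperplane} gives $N(f,g)\ge d-2$ when $n=1$, which
implies all the lower bounds claimed for binary forms. So from now on $n\ge2$.
Fix a nonsingular $f$ and a nonzero $g$, and put $N=N(f,g)$ and
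$B=\{s\in\C:\disc(F_s)\ne0\}$. We denote by $Z(F)$ the projective hypersurface
defined by $F$.

\subsection{Vanishing cycles}

\begin{lemma}\label{lem:PL}
The invariants of $\pi_1(B,0)$ in $H^{n-1}_{\mathrm{prim}}(Z(f),\C)$ have
codimension at most $N$.
\end{lemma}

\begin{proof}
Choose finitely many loops generating $\pi_1(B,0)$, and an open disc
containing both these loops and $\C\setminus B$. Let $g'$ be a general form
close to $g$. Then $f+sg'$ is a Lefschetz pencil, and by Rouch\'e's theorem
exactly $N$ of its singular members lie over the disc. The chosen loops have
the same monodromy in the two pencils. By the Picard--Lefschetz formula
\cite[Section 3.2]{Voi}, they fix every class orthogonal to the $N$ vanishing
cycles over the disc.
\end{proof}

\begin{corollary}\label{cor:plane}
If $n=2$, then $N\ge(d-1)(d-2)$.
\end{corollary}

\begin{proof}
If $g$ is a multiple of $f$, then $N=D$. Otherwise the total space of the
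pencil is birational to $\PP^2$, so a smooth compactification has $H^1=0$. By
the global invariant cycle theorem \cite[Th\'eor\`eme 4.1.1]{Del}, there are
no nonzero invariants in $H^1(Z(f),\C)$, a space of dimension $(d-1)(d-2)$.
\end{proof}

To see every degree of the Jacobian ring we add the cyclic cover branched
along $Z(f)$, a standard device used for instance in \cite{VZ}. Put
\[
H=H^{n-1}_{\mathrm{prim}}(Z(f),\C)\oplus H^{n}_{\mathrm{prim}}(Z(f+z^d),\C).
\]
Griffiths' residue maps \cite[Section 6.1]{Voi} identify the Hodge components
of the two summands with
\begin{equation}\label{eq:griffiths}
H^{n-q,q-1}\cong(R_f)_{qd-n-1},\qquad
H^{n+1-q,q-1}\cong\bigoplus_{j=0}^{d-2}z^j\,(R_f)_{qd-n-2-j},
\end{equation}
respectively. Each degree occurs once, so we may identify $H$ with $R_f$.
Under this identification, a matrix $\gamma$ with $f\circ\gamma=f$ acts on $H$
by $P\mapsto\det(\gamma)\,P\circ\gamma$. The derivative of the period map in
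the direction $g$ is multiplication by $g$, up to a nonzero scalar in each
degree.

Let $K\subseteq H$ be the space of monodromy invariants for the families
$Z(F_s)$ and $Z(F_s+z^d)$ over $B$. Let $V$ be its orthogonal space for the
intersection forms. The rings $R_{F_s}$ form a vector bundle over $B$, whose
completion at $0$ is the finite free $\C[[s]]$-module
\[
\calR=\C[[s]][x_0,\dots,x_n]/(\partial_0F_s,\dots,\partial_nF_s).
\]

\begin{proposition}\label{prop:hodge}
The space $V$ is a direct sum of rational Hodge substructures of the two
summands of $H$, and
\[
gR_f\subseteq V,\qquad \dim V\le dN .
\]
Moreover, $g\calR$ is a free $\C[[s]]$-module of rank at most $dN$.
\end{proposition}

\begin{proof}
By \eqref{eq:disc} we have $N(f+z^d,g)=eN$. Lemma~\ref{lem:PL}, applied to
both pencils, gives $\dim V\le N+eN=dN$. By the theorem of the fixed part
\cite[Corollaire 4.1.2]{Del}, the invariants in each summand form a constant
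rational subvariation of Hodge structure. The polarization is nondegenerate on
it, so $V$ extends to a complementary subvariation $(V_s)_{s\in B}$. The
derivative of the period map kills the constant part and preserves $V_s$.
Hence $gR_{F_s}\subseteq V_s$ for every $s\in B$. Finally, $g\calR$ is torsion
free, and its rank is the dimension of $gR_{F_s}$ for general $s$.
\end{proof}

\subsection{Isotrivial pencils}
If $g=0$ in $\calR$, multiplication by $g$ gives no information. We treat this
case separately.

\begin{lemma}\label{lem:polynomial}
There is no matrix $M(s)$ with polynomial entries such that $M(0)=\mathrm{Id}$,
$\det M=1$ and $F_s=f\circ M(s)$.
\end{lemma}

\begin{proof}
Suppose that $M$ exists, and write its Smith normal form at infinity as
\[
M=P\diag(s^{a_0},\dots,s^{a_n})\,Q,\qquad P,Q\in\GL_{n+1}(\C[[1/s]]),
\]
where $a_0\ge\dots\ge a_n$ are integers with sum $0$. The coefficients of
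$F_s\circ Q^{-1}$ have degree at most $1$ in $s$. So every monomial $x^\beta$
of the nonsingular form $f_0=f\circ P(\infty)$ satisfies $a\cdot\beta\le1$.

On the subspace $\{x_{i+1}=\dots=x_n=0\}\cong\PP^i$ the partial derivatives of
$f_0$ have no common zero, so at least $i+1$ of them are not identically zero.
One of these has index $j\le n-i$. Thus $f_0$ contains the product of $x_j$
with a monomial of degree $e$ in $x_0,\dots,x_i$, and
\[
ea_i+a_{n-i}\le1 .
\]
It follows that $a_i+a_{n-i}\le0$ for $i\le n-i$: this is clear if $a_i\le0$,
and otherwise $a_i+a_{n-i}\le1-(e-1)a_i\le0$. Since $\sum a_i=0$, all these
sums vanish. In particular $(e-1)a_0\le1$, so $a_0\le1$ and
$M=\mathrm{Id}+sA$ for a constant matrix $A$. We have $A\ne0$ because $g\ne0$.

The coefficient of $s^{d-1}$ in $f(x+sAx)$ is $x\cdot\nabla f(Ax)$, and it
vanishes because $d\ge3$. Translating $x$ by $v\in\ker A$, we see that
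$v\cdot\nabla f$ vanishes on the image of $A$. Let $v_1,\dots,v_m$ be a basis
of a complement of $\ker A$, and put
$q_i(y)=v_i\cdot\nabla f(\sum_j y_jAv_j)$. Since $f$ is nonsingular, these $m$
forms of degree $e$ in $m$ variables have no nontrivial common zero. So they
form a regular sequence. But $\sum y_iq_i=0$ is a linear syzygy, a
contradiction.
\end{proof}

\begin{proposition}\label{prop:isotrivial}
If $g=0$ in $\calR$, then $N\ge\frac12(d-2)e^{n-1}$.
\end{proposition}

\begin{proof}
The hypothesis implies $g=0$ in $R_{F_s}$ for all $s\in B$. Hence
$g(x)=\nabla F_s(x)\cdot A(s)x$ for a matrix $A(s)$. There are no linear
syzygies, so $A(s)$ is unique and holomorphic on $B$. Solve $M'=MA$,
$M(0)=\mathrm{Id}$ on the universal cover of $B$. Differentiation shows that
$F_s\circ M^{-1}$ is constant, so $F_s=f\circ M$.

Continuation along a loop replaces $M$ by $\gamma M$, where $f\circ\gamma=f$.
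The stabilizer of $f$ has zero Lie algebra, so these matrices $\gamma$ form a
finite group $G$. Since $M$ trivializes both families of hypersurfaces, we
have $K=H^G$.

Suppose that $G$ is trivial. Then $M$ is single-valued. It is also algebraic,
because the equation $F_s=f\circ M$ has finitely many solutions for each
$s\in B$. So $M$ is rational, and $de^n$ divides $N$ by \eqref{eq:disc}. If
$N=0$, then $B=\C$ and $M$ is polynomial with determinant $1$, against
Lemma~\ref{lem:polynomial}. Hence $N\ge de^n$.

Otherwise let $\gamma\in G$ have prime order $p$. Let $\xi_0,\dots,\xi_n$ be
its eigenvalues, and let $m\ge1$ be the number of those different from $1$. By
the Koszul resolution of $R_f$, the trace of $\gamma$ on $H$ is
\[
\lim_{T\to1}\ \prod_{i=0}^n\xi_i\,\frac{1-\xi_i^{-1}T^e}{1-\xi_iT}
=(-1)^me^{n+1-m}.
\]
The same holds for $\gamma^2,\dots,\gamma^{p-1}$. Averaging the traces gives
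\[
dN\ge\dim H-\dim H^\gamma=\frac{p-1}{p}\,e^{n+1}\bigl(1-(-1/e)^m\bigr)
\ge\frac12\,e^{n-1}(e^2-1).
\]
Since $e^2-1=d(d-2)$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:explicit} and~\ref{thm:anyt}]
If $g=0$ in $\calR$, then $N\ge e^{n-1}/2$ by
Proposition~\ref{prop:isotrivial}. Otherwise write $g=s^k\tilde h$ in $\calR$,
where $\tilde h$ has nonzero image $h\in(R_f)_d$. The module
$\tilde h\calR\cong g\calR$ surjects onto $hR_f$, so
Proposition~\ref{prop:hodge} gives
\[
dN\ge\dim hR_f\ge1 .
\]
Thus $N\ge1$ in all cases. Moreover $N\ge e^{n-1}/6$, by Lemma~\ref{lem:rank}
if $f=\bfu$ and by Remark~\ref{rem:egh} in general. The other lower bounds are
Proposition~\ref{prop:hyperplane} and Corollary~\ref{cor:plane}, and the upper
bound is Proposition~\ref{prop:example}.
\end{proof}

\section{Cohomology of Fermat hypersurfaces}

From now on $f=\bfu$, so that $V\subseteq H=R$. In this section we show that
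$V$ is homogeneous for a grading which is much finer than the degree. This is
the classical interplay between Hodge types and Galois conjugation on Fermat
varieties; see \cite{Shi}. We write $\{y\}$ for the fractional part of $y$.

\begin{definition}
The \emph{type} of a nonzero monomial $x^\alpha\in R$ is the vector
\[
\Bigl(\ \sum_{i=0}^n\bigl\{t(\alpha_i+1)/d\bigr\}\Bigr)_{t\in(\Z/d)^\times}.
\]
The \emph{components} of $v\in R$ are the sums of its terms of a given type.
\end{definition}

\begin{lemma}\label{lem:types}
If $v\in V$, then all components of $v$ belong to $V$.
\end{lemma}

\begin{proof}
The group $\mu_d^{n+1}$ of diagonal matrices of $d$-th roots of unity acts on
$H$, preserving the rational structure. The monomial $x^\alpha$ spans the
eigenspace of the character $a=(\alpha_0+1,\dots,\alpha_n+1)$.

The scalar subgroup $\mu_d$ preserves every $F_s$, hence it preserves $K$ and
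$V$. Its characters record $\sum a_i$ modulo $d$. By \eqref{eq:griffiths}, the
Hodge decomposition records $q=\lceil\sum a_i/d\rceil$. Therefore $V$ is
graded by $\sum a_i/d=\sum\{a_i/d\}$.

Given $t\in(\Z/d)^\times$, choose an automorphism $\sigma$ of $\C$ which
raises the $d$-th roots of unity to the power $t$. Acting on the coefficients
of cohomology, $\sigma$ preserves $V$ and maps the eigenspace of $a$ to that
of $ta$. Decomposing $\sigma(v)$ by degree and applying $\sigma^{-1}$, we see
that $V$ is also graded by $\sum\{ta_i/d\}$. We conclude by doing this for
each $t$ in turn.
\end{proof}

We need to know that monomials rarely have the same type. The next lemma can
be deduced from Aoki's classification of the Hodge classes on Fermat surfaces
\cite{Aok}. We give a direct proof by a second moment argument, of the kind
used by Alon and Peres \cite{AP}.

\begin{lemma}\label{lem:coincidence}
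There is an absolute constant $C$ such that, for every $d$ and every nonzero
$\delta\in\Z/d$, all fibers of the map
\[
\Z/d\ni u\longmapsto
\bigl(\{t(u+\delta)/d\}-\{tu/d\}\bigr)_{t\in(\Z/d)^\times}
\]
have at most $C$ elements.
\end{lemma}

\begin{proof}
Let $U$ be a fiber. The difference $\{x+y\}-\{x\}$ determines whether $\{x\}$
lies in $[0,1-\{y\})$ or in $[1-\{y\},1)$. So, for each $t$, the points $tu/d$
with $u\in U$ avoid an open arc of $\mathbb R/\Z$ of length $\|t\delta/d\|$,
where $\|\cdot\|$ is the distance to the nearest integer.

Write $\mathbb E$ for the average over $t\in(\Z/d)^\times$. If $b\in\Z/d$ has
order $q$, the formula for Ramanujan sums gives
\begin{equation}\label{eq:ramanujan}
\mathbb E\exp(2\pi\mathrm{i}\,tb/d)=\mu(q)/\phi(q),
\end{equation}
where $\mu$ and $\phi$ are the functions of M\"obius and Euler. In particular
$1-\cos(2\pi t\delta/d)$ has average at least $1/2$. It is always at most $2$,
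and it is less than $1/4$ when $\|t\delta/d\|\le1/10$. Hence
$\|t\delta/d\|>1/10$ for at least one eighth of the values of $t$.

By uniform approximation, there is a real trigonometric polynomial with zero
constant term which is at least $1$ outside the arc $(0,1/10)$. Fix one, let
$J$ be its degree, and put $E_j(t)=\sum_{u\in U}\exp(2\pi\mathrm{i}\,jtu/d)$.
If $\|t\delta/d\|>1/10$, summing a suitable translate of this polynomial over
the points $tu/d$ gives $|U|\le C_1\sum_{j=1}^J|E_j(t)|$. Therefore
\[
|U|^2\le C_2\sum_{j=1}^J\mathbb E|E_j|^2
\le C_2\sum_{j=1}^J\ \sum_{u,u'\in U}
\frac1{\phi\bigl(\operatorname{ord}(j(u-u'))\bigr)}
\]
by \eqref{eq:ramanujan}, where $C_1$ and $C_2$ are absolute constants. Choose
$Q$ such that $\phi(q)\ge2JC_2$ for all $q>Q$. Given $j$ and $u$, there are at
most $JQ^2$ elements $u'$ for which $j(u-u')$ has order at most $Q$. Thus
$|U|^2\le C_2J^2Q^2|U|+|U|^2/2$, and we may take $C=2C_2J^2Q^2$.
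\end{proof}

\section{Eigenvalues of tensors of large order}

In this section we prove Theorem~\ref{thm:main}. Theorem~\ref{thm:explicit}
settles the case of bounded $d$, so we assume $e\ge100$. We call a monomial of
degree $d$
\begin{itemize}
\item \emph{balanced} if all its exponents are smaller than $e/4$;
\item \emph{intermediate} if its largest exponent lies in $[e/4,19e/20]$;
\item \emph{dominated by $x_i$} if the exponent of $x_i$ is larger than
$19e/20$.
\end{itemize}
A monomial is dominated by at most one variable. The proof depends on which
kinds of monomials occur in $g$.

\subsection{Intermediate monomials}
In this case the ideal $gR$ can be too small, and we use the components of its
elements.

\begin{proposition}\label{prop:intermediate}
If $g$ contains an intermediate monomial, then $dN\ge e^{n+1}/(125(C+1))$,
with $C$ as in Lemma~\ref{lem:coincidence}.
\end{proposition}

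\begin{proof}
Put $y=(x_1,\dots,x_n)$ and write $g=\sum_jx_0^jg_j(y)$. After permuting the
variables, $g_b\ne0$ for some $b\in[e/4,19e/20]$. Let
$L=\lfloor e/20\rfloor\ge e/25$. The indices $i,k$ will range over
$\{0,\dots,L-1\}$. Note that $b+k\le e-1$ and $\deg g_{b+k-i}\le4e/5$.

Fix $w\in\mathbb R^n$ with rationally independent entries. Call $(i,k)$
\emph{allowed} if $g_{b+k-i}\ne0$. In that case let $y^{\beta(i,k)}$ be the
monomial $y^\beta$ of $g_{b+k-i}$ which maximizes $w\cdot\beta$. Consider the
permutations $\pi$ for which all pairs $(i,\pi(i))$ are allowed; the identity
is one of them. Choose among them one which maximizes
$\sum_iw\cdot\beta(i,\pi(i))$. By linear programming duality for the
assignment problem \cite{Kuh}, there are real numbers $p_k$ such that
\begin{equation}\label{eq:assignment}
p_k+w\cdot\beta(i,k)\le p_{\pi(i)}+w\cdot\beta(i,\pi(i))
\qquad\text{for all allowed }(i,k).
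\end{equation}
Give the monomial $x_0^{b+k}y^\gamma$ the weight $p_k+w\cdot\gamma$.

Let $\calP$ be the set of pairs $(i,\alpha)$, with $\alpha\in\Z_{\ge0}^n$, for
which
\[
m(i,\alpha)=x_0^{b+\pi(i)}y^{\alpha+\beta(i,\pi(i))}
\]
is nonzero in $R$. These monomials are pairwise distinct. Since
$\prod(1-\beta_l/e)\ge1-\sum\beta_l/e\ge1/5$ for $\beta=\beta(i,\pi(i))$, we
have $|\calP|\ge Le^n/5$.

For $(i,\alpha)\in\calP$, take the component of $g\,x_0^iy^\alpha$ which
contains $m(i,\alpha)$. It lies in $V$ by Proposition~\ref{prop:hodge} and
Lemma~\ref{lem:types}. Delete its terms whose exponent of $x_0$ is not in
$[b,b+L-1]$, and let $v(i,\alpha)$ be the sum of the remaining terms of
largest weight. The $v(i,\alpha)$ are initial forms of elements of a fixed
projection of $V$, so their span has dimension at most $\dim V$. By
\eqref{eq:assignment}, $v(i,\alpha)$ contains $m(i,\alpha)$, and each of its
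other monomials has the form
\[
x_0^{b+k}y^{\alpha+\beta(i,k)},\qquad k\ne\pi(i).
\]
Each of them has the same type as $m(i,\alpha)$.

We count these other monomials. Fix an allowed pair $(i,k)$ with $k\ne\pi(i)$.
The vectors $\beta(i,k)$ and $\beta(i,\pi(i))$ have different sums, so for
some $l$ their $l$-th entries differ by an integer $\delta$ with
$0<|\delta|<d$. Fix the entries of $\alpha$ other than $\alpha_l$, which can
be done in at most $e^{n-1}$ ways. Equality of the two types then confines
$u=\alpha_l+\beta(i,\pi(i))_l+1$ to one fiber of the map in
Lemma~\ref{lem:coincidence}. So the total number of terms
other than $m(i,\alpha)$ in all the $v(i,\alpha)$ is at most
$CL^2e^{n-1}\le C|\calP|/4$.

Join two distinct elements of $\calP$ by an edge if the monomial $m$ of one
occurs in the vector $v$ of the other. This graph has average degree at most
$C$. By Tur\'an's theorem it has an independent set of size at least
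$|\calP|/(C+1)$, and the corresponding vectors $v(i,\alpha)$ are linearly
independent. Therefore $dN\ge\dim V\ge Le^n/(5(C+1))$.
\end{proof}

\subsection{Balanced monomials}
Split $\{0,\dots,e-1\}$ into the \emph{low} exponents, which are those smaller
than $\lfloor e/2\rfloor$, and the remaining \emph{high} exponents. For an
integer $0\le b\le e/4$ there are exactly $e-2b$ values of $a$ such that $a$
and $a+b$ are both low or both high. Multiplication by a monomial dominated by
$x_j$ either kills a monomial of $R$, or changes its exponent of $x_j$ from
low to high.

\begin{proposition}\label{prop:balanced}
If $g$ contains a balanced monomial and no intermediate monomial, then
$dN\ge e^{n+1}/32$.
\end{proposition}

\begin{proof}
Order the monomials of $R$ so that those with fewer high exponents lead,
breaking ties lexicographically. Let $x^\beta$ be the lexicographically
leading balanced monomial of $g$. Suppose that, for every $j$, the exponents
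$\alpha_j$ and $\alpha_j+\beta_j$ are both low or both high. The dominated
monomials of $g$ either kill $x^\alpha$ or create a new high exponent, so the
leading monomial of $gx^\alpha$ is $x^{\alpha+\beta}$. Using
Proposition~\ref{prop:hodge} and the inequality $1-y\ge4^{-y}$ for
$0\le y\le1/2$, we get
\[
dN\ge\dim gR\ge\prod_{j=0}^n(e-2\beta_j)\ge4^{-2d/e}e^{n+1}\ge e^{n+1}/32 .
\qedhere
\]
\end{proof}

\subsection{Dominated monomials}
Let $h$ be an element of $S_d$ or of $R_d$ all of whose monomials are
dominated. Let $b_i(h)$ be the least exponent of $x_i$ in the monomials of $h$
dominated by $x_i$, and let $b_i(h)=d$ if there is no such monomial. Put
$u_i(h)=d-b_i(h)$, so that $0\le u_i(h)<e/20+1$. If $h\in R_d$, then $u_i(h)$
is either $0$ or at least $2$.

\begin{lemma}\label{lem:blocks}
Let $h\in R_d$ have only dominated monomials, and let
$0<\varepsilon\le1/10$. If $\sum_iu_i(h)\ge\varepsilon e$, then
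$\dim hR\ge\varepsilon e^{n+1}/3$.
\end{lemma}

\begin{proof}
Write $b_i=b_i(h)$ and $u_i=u_i(h)$. Adding one index at a time, choose a set
$I$ of indices with $u_i\ge2$ such that
\[
\varepsilon e\le\sum_{i\in I}u_i\le\varepsilon e+e/20+1\le e/6 .
\]
Order the monomials $x^\gamma$ of $R$ as follows. Those with fewer high
exponents outside $I$ lead. In case of a tie, those with smaller
$\sum_{j\in I}\max\{\gamma_j-b_j,0\}$ lead. Remaining ties are broken
lexicographically.

Fix $i\in I$, and let $x^\beta$ be lexicographically leading among the
monomials of $h$ with $\beta_i=b_i$. Let $\calA_i$ be the set of exponent
vectors $\alpha$ such that
\begin{enumerate}
\item[(a)] $\alpha_i\le u_i-2$;
\item[(b)] $\alpha_j\ge u_j-1$ and $\alpha_j+\beta_j<b_j$ for
$j\in I\setminus\{i\}$;
\item[(c)] $\alpha_j$ and $\alpha_j+\beta_j$ are both low or both high for
$j\notin I$.
\end{enumerate}
Let $\alpha\in\calA_i$. Then $x^{\alpha+\beta}\neq0$ in $R$, and we claim that
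it is the leading monomial of $hx^\alpha$. Monomials dominated by $x_j$ with
$j\in I\setminus\{i\}$ kill $x^\alpha$. Those dominated by $x_j$ with
$j\notin I$ kill it or create a high exponent outside $I$, which $x^\beta$
does not do. Among those dominated by $x_i$, the sum in the second rule is at
least $\alpha_i$. Equality holds for $x^\beta$, and it requires the exponent
of $x_i$ to be $b_i$. The claim now follows from the choice of $\beta$.

These leading monomials are distinct for distinct pairs $(i,\alpha)$, because
$i$ is the only index $j\in I$ with $\alpha_j+\beta_j\ge b_j$. Condition (b)
leaves at least $e-2u_j-\beta_j$ values for $\alpha_j$, and condition (c)
leaves $e-2\beta_j$. Since $\sum_{j\ne i}\beta_j=u_i$, we obtain
\[
|\calA_i|\ge(u_i-1)\,e^n\Bigl(1-\frac2e\sum_{j\in I}u_j\Bigr)
\ge\frac{u_ie^n}{3}.
\]
Summing over $i\in I$ proves the lemma.
\end{proof}

\begin{proposition}\label{prop:dominated}
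If all monomials of $g$ are dominated, then $dN\ge e^{n+1}/300$.
\end{proposition}

\begin{proof}
Write $b_i=b_i(g)$ and $u_i=u_i(g)$, computed in $S_d$. Let
$I_1=\{i:u_i=1\}$ and $I_2=\{i:u_i\ge2\}$. Write
\[
g=h+\sum_{i=0}^nx_i^e\ell_i ,
\]
where the $\ell_i$ are linear forms and all exponents in $h$ are smaller than
$e$. Then $u_i(h)=u_i$ for $i\in I_2$, and $u_i(h)=0$ otherwise.

\smallskip
\emph{Case 1: $\sum_{i\in I_2}u_i\ge e/100$.}
Proposition~\ref{prop:hodge} and Lemma~\ref{lem:blocks} give
$dN\ge\dim hR\ge e^{n+1}/300$.

\smallskip
\emph{Case 2: $\sum_{i\in I_2}u_i<e/100$ and $|I_1|\ge e/20$.}
Here we work to the next order in $s$. The ideal $\fa=(x_j^{b_j-1}:j\in I_2)$
contains $h$ and all its partial derivatives. Let $Q=\calR/(s^2,\fa)$. Modulo
$s^2$ we have $s\,\partial_iF_s=ds\,x_i^e$. Consequently, modulo $(s^2,\fa)$,
the ideal of the partial derivatives of $F_s$ is generated by
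\[
d\,x_j^e+s\,e\,x_j^{e-1}\ell_j,\qquad j=0,\dots,n .
\]
For $j\in I_2$ this generator already lies in $\fa$. So $Q$ is defined over
$\C[s]/(s^2)$ by $n+1$ forms which reduce to a regular sequence modulo $s$. It
is therefore flat, and $sQ\cong Q/sQ=R/\fa R$. In $Q$ we have
\[
g=-\frac{e}{d}\,s\,h_2,\qquad\text{where }h_2=\sum_ix_i^{e-1}\ell_i^2 .
\]
Thus $gQ\cong h_2(R/\fa R)$ is a quotient of $g\calR$ killed by $s$.
Proposition~\ref{prop:hodge} gives
\[
dN\ge\dim h_2(R/\fa R)\ge\dim h_2R-\dim\fa R .
\]
In $R$ we have $h_2=\sum_ix_i^{d-2}(\ell_i|_{x_i=0})^2$, and
$\ell_i|_{x_i=0}\ne0$ for $i\in I_1$. Hence this element of $R$ satisfies
$\sum u_i(h_2)\ge2|I_1|\ge e/10$, and Lemma~\ref{lem:blocks} gives
$\dim h_2R\ge e^{n+1}/30$. On the other hand
$\dim\fa R\le\sum_{j\in I_2}u_je^n<e^{n+1}/100$. So $dN\ge e^{n+1}/50$.

\smallskip
\emph{Case 3: neither of the above holds.}
Then $I=I_1\cup I_2$ satisfies $|I|\le\sum_iu_i<3e/50$. We show that
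$N\ge e^n/2$.

Suppose first that every monomial of $g$ is dominated by some $x_i$ with
$i\in I$. On a general hyperplane $\Lambda$, choose coordinates which include
a basis of the span of the $x_i|_\Lambda$ with $i\in I$. Give weight
$20/(19e)$ to the elements of this basis and weight $0$ to the other
coordinates. Every monomial of $g|_\Lambda$ has weight at least $1$, so
Lemma~\ref{lem:weights} gives
\[
N(\bfu|_\Lambda,g|_\Lambda)\le de^{n-1}\,\frac{20|I|}{19e}\le\frac{e^n}2 .
\]
By Proposition~\ref{prop:hyperplane}, $N\ge e^n/2$.

Otherwise there is $k\notin I$ such that $g$ has a term $\lambda x_k^d$ with
$\lambda\ne0$, and no other term of $g$ is dominated by $x_k$. Then every
monomial of $g-\lambda\bfu$ is divisible by $x_j^{b_j}$ for some $j\ne k$.
Lemma~\ref{lem:weights}, with $w_k=0$ and $w_j=1/b_j$ for $j\ne k$, gives
\[
N(\bfu,g-\lambda\bfu)\le e^n\sum_{j\ne k}\frac d{b_j}
=e^n\Bigl(n+\sum_{j\ne k}\frac{u_j}{b_j}\Bigr)\le\Bigl(n+\frac12\Bigr)e^n .
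\]
So $\lambda$ is a nonzero eigenvalue of $g$ of multiplicity at least $e^n/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:example} with $r=1$ gives
$\nu(n,d)\le(d-2)e^{n-1}<e^n$. If $n=1$ or $e<100$,
Theorem~\ref{thm:explicit} gives $\nu(n,d)\ge e^n/600$. In the remaining
cases, every nonzero $g$ satisfies the hypothesis of one of
Propositions~\ref{prop:intermediate}, \ref{prop:balanced}
and~\ref{prop:dominated}. Since $d\le2e$, we obtain $\nu(n,d)\ge ce^n$ with
\[
c=\min\Bigl\{\frac1{600},\ \frac1{250(C+1)}\Bigr\}.
\]
The statement on partial spectra follows from Proposition~\ref{prop:partial}.
\end{proof}

\end{document}
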